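\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{{{}^{\N}\N}}
\newcommand{\NR}{{{}^{\N}\R}}
\newcommand{\Tup}{E^{<\omega}}
\newcommand{\BO}{\mathcal{B}_\Omega}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Luzin groups and $o$-boundedness]{A short construction of Luzin groups
whose product is not $o$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Tsaban: If $\cov(\M)=\fc$, then there are
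two $\fc$-Luzin subgroups of $\NR$, in fact linear subspaces over $\Q$, which
satisfy $\sone(\BO,\BO)$ and whose product is not $o$-bounded. A single lemma,
read off from the Kuratowski--Ulam Theorem, replaces the special classes of
covers used in the original proof. The two groups we obtain add up to the whole
space, and all of their finite powers satisfy $\sone(\BO,\BO)$ as well.
\end{abstract}

\maketitle

\section{Introduction}

The selection principles of \cite{coc1, coc2} and their Borel versions
\cite{CBC} form a hierarchy of covering properties. For separable metrizable
groups, the $o$-boundedness property studied in \cite{Tka, Her} lies at the weak
end of this hierarchy. Tsaban \cite{Ts} showed that, consistently, the product
of two groups lying near the strong end need not be $o$-bounded. Our aim is to
prove his theorem by a much shorter argument, whose only tool is the
Kuratowski--Ulam Theorem.

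\subsection{Selections from Borel covers}
A family $\cU$ of proper subsets of a space $X$ is an \emph{$\omega$-cover} of
$X$ if every finite subset of $X$ is contained in a member of $\cU$. We write
$\BO$ for the class of countable $\omega$-covers of $X$ by Borel subsets of $X$,
and consider the following property of $X$.
\begin{itemize}
\item[$\sone(\BO,\BO)$:] Whenever $\cU_0,\cU_1,\dots\in\BO$, one can pick
$U_n\in\cU_n$ so that $\{U_n : n\in\N\}\in\BO$.
\end{itemize}

\subsection{$o$-bounded groups}
A topological group $G$ is \emph{$o$-bounded} (Okunev) if, given neighborhoods
$U_0,U_1,\dots$ of the identity, one can find finite sets $F_n\subseteq G$ such
that the sets $F_n\cdot U_n$ cover $G$. A separable group satisfying
$\sone(\BO,\BO)$ is $o$-bounded. Indeed, we may take each $U_n$ open. As $F$
ranges over the finite subsets of a countable dense set, either some
$F\cdot U_n$ equals $G$, or these sets form an $\omega$-cover for each $n$ and
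we can select from them.

\subsection{Baire category}
Let $\fc$ be the cardinality of the continuum. The hypothesis $\cov(\M)=\fc$
says that fewer than $\fc$ meager sets never cover a nonempty perfect Polish
space. We use the following classical result \cite[Theorem 8.41]{Kec}.

\begin{thm}[Kuratowski--Ulam]\label{KU}
For Polish spaces $X,Y$ and a Borel set $R\subseteq X\times Y$, the following
are equivalent:
\begin{enumerate}
\item $R$ is comeager.
\item For comeager many $x\in X$, the set $\{y : (x,y)\in R\}$ is comeager.
\item For comeager many $y\in Y$, the set $\{x : (x,y)\in R\}$ is comeager.
\end{enumerate}
\end{thm}

\subsubsection*{Notation}
Throughout, $\N=\{0,1,\dots\}$, and $E$ is the group $\NR$ of real sequences,
with the product topology. The linear span over $\Q$ of a set $A\subseteq E$ is
$\spn{A}$. The topological sum of the powers $E^k$, $k\ge 1$, is denoted by
$\Tup$. It is a Polish space, and we call its elements \emph{tuples}.

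\section{Two Luzin groups whose product is not $o$-bounded}

Tka\v{c}enko \cite[Problem 3.2]{Tka} and Hern\'andez \cite[Problem 5.2]{Her}
asked whether $o$-boundedness is preserved by products of two groups. Consistent
counterexamples were found independently by Krawczyk and Michalewski \cite{KM},
by Banakh, Nickolas, and Sanchis \cite{BNS}, and by Tsaban
\cite[Section 3]{Ts}, whose groups satisfy $\sone(\BO,\BO)$. Tsaban's proof
extends the method of $\omega$-fat covers from \cite{CBC, BST}, and we know of no
other earlier proof of his theorem in its full strength. Szewczak and
Wi\'sniewski \cite{SW} later worked from $\cov(\M)=\cof(\M)$ to obtain Luzin-type
subgroups of the Cantor group with a non-Menger product. Being subgroups of a
compact group, however, those groups have an $o$-bounded product.

We begin with two standard observations. The first is a special case of one made
in \cite{Ts}.

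\begin{fact}\label{sum}
If $G_1,G_2$ are subgroups of $E$ with $G_1+G_2=E$, then $G_1\times G_2$ is not
$o$-bounded.
\end{fact}
\begin{proof}
Let $U_n=\{(x,y)\in G_1\times G_2 : x(n)+y(n)<1\}$. Given finite sets
$F_n\subseteq G_1\times G_2$, take $z\in E$ such that $z(n)\ge x(n)+y(n)+1$ for
all $n$ and all $(x,y)\in F_n$. A pair in $G_1\times G_2$ whose sum is $z$
belongs to none of the sets $F_n+U_n$.
\end{proof}

The second is the usual translation of covers into functions, as in
\cite{coc2, CBC, BST}. Let $\Psi\colon\Tup\to\NN$, $f\in\NN$, and
$X\subseteq E$. Say that $f$ \emph{guesses $\Psi$ on $X$} if for each tuple $a$
of elements of $X$ there is $n$ with $f(n)=\Psi(a)(n)$.

\begin{fact}\label{guess}
Let $X\subseteq E$. If every Borel map $\Psi\colon\Tup\to\NN$ is guessed on $X$
by some $f\in\NN$, then $X$ satisfies $\sone(\BO,\BO)$.
\end{fact}
\begin{proof}
Write the given $\omega$-covers as $\cU_n=\{B^n_m\cap X : m\in\N\}$, with each
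$B^n_m$ Borel in $E$. Define a Borel map $\Psi$ by
$$\Psi(a_1,\dots,a_k)(n)=\min\{m : a_1,\dots,a_k\in B^n_m\},$$
with value $0$ if there is no such $m$. For $a_1,\dots,a_k\in X$ there is always
such an $m$. So if $f$ guesses $\Psi$ on $X$, then
$\{B^n_{f(n)}\cap X : n\in\N\}$ is an $\omega$-cover of $X$.
\end{proof}

A set $L\subseteq E$ is \emph{$\fc$-Luzin} if $|L|=\fc$ and $|L\cap M|<\fc$ for
every meager $M\subseteq E$. (This includes the sets $M$ that are meager
relative to $L$, since they are meager in $E$.)

\begin{thm}[Tsaban \cite{Ts}]\label{main}
If $\cov(\M)=\fc$, then $\NR$ has $\fc$-Luzin subgroups $L_1$ and $L_2$, both
linear subspaces over $\Q$, such that each of them satisfies $\sone(\BO,\BO)$
and $L_1\times L_2$ is not $o$-bounded.
\end{thm}
\begin{proof}
Let $S={}^{\N}E$, a Polish space. For a finite set $F\subseteq E$ and $s\in S$,
let $\spn{F,s}$ be the span of $F\cup\{s(n) : n\in\N\}$. Given a Borel map
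$\Psi\colon\Tup\to\NN$, say that $f\in\NN$ is \emph{$\Psi$-safe for $F$} if
$$f\text{ guesses }\Psi\text{ on }\spn{F,s}\text{ for comeager many }s\in S.$$
The sequence $s$ stands for the generators that are yet to be chosen. Since
comeager sets are nonempty, such an $f$ guesses $\Psi$ on $\spn{F}$.

\begin{lem}\label{safe}
Let $\Psi\colon\Tup\to\NN$ be Borel and $F\subseteq E$ be finite.
\begin{enumerate}
\item Comeager many $f\in\NN$ are $\Psi$-safe for $F$.
\item If $f$ is $\Psi$-safe for $F$, then it is $\Psi$-safe for $F\cup\{x\}$ for
comeager many $x\in E$.
\end{enumerate}
\end{lem}
\begin{proof}
There are countably many formal rational linear combinations of the elements of
$F$ and the terms $s(n)$, and each is a continuous function of $s$. So there are
continuous maps $t_j\colon S\to\Tup$ such that, for each $s$, the tuples of
elements of $\spn{F,s}$ are exactly $t_0(s),t_1(s),\dots$. Thus the set
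\begin{align*}
R&=\{(f,s) : f\text{ guesses }\Psi\text{ on }\spn{F,s}\}\\
 &=\{(f,s) : (\forall j)(\exists n)\ f(n)=\Psi(t_j(s))(n)\}
\end{align*}
is Borel in $\NN\times S$. By definition, $f$ is $\Psi$-safe for $F$ when the
section $R_f=\{s : (f,s)\in R\}$ is comeager.

(1) For each $s$, the set $\{f : (f,s)\in R\}$ is a countable intersection of
dense open sets. By Theorem \ref{KU}, $R_f$ is comeager for comeager many $f$.

(2) The map $(x,s)\mapsto x^\frown s=(x,s(0),s(1),\dots)$ is a homeomorphism of
$E\times S$ onto $S$. As $R_f$ is comeager, Theorem \ref{KU} shows that
$\{s : x^\frown s\in R_f\}$ is comeager for comeager many $x$. Since
$\spn{F,x^\frown s}=\spn{F\cup\{x\},s}$, these points $x$ are as required.
\end{proof}

Let $z_\alpha$, $M_\alpha$, and $\Psi_\alpha$ ($\alpha<\fc$) list, respectively,
the points of $E$, the meager $F_\sigma$ subsets of $E$, and the Borel maps from
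$\Tup$ to $\NN$. Arrange that $M_0=\{0\}$. We choose $f_\alpha\in\NN$ and
$x^1_\alpha,x^2_\alpha\in E$ by induction on $\alpha<\fc$.

At stage $\alpha$, let $A_\alpha=\spn{\{x^1_\beta,x^2_\beta : \beta<\alpha\}}$,
so that $|A_\alpha|\le|\alpha|+\aleph_0<\fc$. By Lemma \ref{safe}(1) and
$\cov(\M)=\fc$, we can choose $f_\alpha$ to be $\Psi_\alpha$-safe for all finite
subsets of $A_\alpha$. Consider the following requirements on a point $x\in E$,
for all $\beta\le\alpha$:
\begin{enumerate}
\item[(a)] $qx+a\notin M_\beta$ for all $q\in\Q\setminus\{0\}$ and
$a\in A_\alpha$.
\item[(b)] If $f_\beta$ is $\Psi_\beta$-safe for a finite set
$F\subseteq A_\alpha$, then it is $\Psi_\beta$-safe for $F\cup\{x\}$.
\end{enumerate}
Each instance of (a) excludes a meager set of points $x$. By Lemma
\ref{safe}(2), so does each instance of (b). There are at most
$|\alpha|+\aleph_0$ instances, so the set $Y$ of excluded points is a union of
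fewer than $\fc$ meager sets. Choose $x^1_\alpha\notin Y\cup(z_\alpha-Y)$, and
let $x^2_\alpha=z_\alpha-x^1_\alpha$. Both points satisfy (a) and (b).

For $i=1,2$, let $X_i=\{x^i_\alpha : \alpha<\fc\}$ and $L_i=\spn{X_i}$. Then
$L_1+L_2=E$, so $L_1\times L_2$ is not $o$-bounded by Fact \ref{sum}. Fix $i$.

\emph{$L_i$ is $\fc$-Luzin.} By (a) for $\beta=0$, we have
$x^i_\alpha\notin A_\alpha$ for all $\alpha$, and thus $|L_i|=\fc$. Every meager
set is contained in some $M_\beta$. Write an element of $L_i\setminus A_\beta$
as a linear combination of generators, and separate the last one. This gives it
the form $qx^i_\alpha+a$, with $\alpha\ge\beta$, $q\ne0$, and $a\in A_\alpha$.
By (a), it is not in $M_\beta$. Hence $|L_i\cap M_\beta|\le|A_\beta|<\fc$.

\emph{$L_i$ satisfies $\sone(\BO,\BO)$.} Fix $\beta<\fc$. We show by induction
on $|F|$ that $f_\beta$ is $\Psi_\beta$-safe for every finite $F\subseteq X_i$.
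If $F\subseteq A_\beta$, this is how $f_\beta$ was chosen. Otherwise, the last
element $x^i_\alpha$ of $F$ has $\alpha\ge\beta$, and
$F\setminus\{x^i_\alpha\}\subseteq A_\alpha$, so the claim follows from the
induction hypothesis and (b). Every tuple from $L_i$ has its entries in
$\spn{F}$ for some finite $F\subseteq X_i$. Therefore
\begin{equation}\label{star}
f_\beta\text{ guesses }\Psi_\beta\text{ on }L_i.
\end{equation}
As $\beta$ was arbitrary, Fact \ref{guess} applies.
\end{proof}

\begin{rem}
The proof in \cite{Ts} introduces $\omega$-fat covers and a subclass of
``good'' covers. It then shows that goodness survives adjoining a suitable
generator, that small sets admit good selections from good covers, and that all
countable Borel $\omega$-covers of the final groups are good. The last step
needs the groups to be nowhere meager, which is arranged by making finite
changes in the generators. Here $\Psi$ is defined on all tuples, whether or not
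they are covered, so there is no need to classify covers or to modify
generators. All the algebra reduces to the identity
$\spn{F,x^\frown s}=\spn{F\cup\{x\},s}$.
\end{rem}

\begin{rem}
The outer induction, which splits $z_\alpha$ into two points outside few meager
sets, goes back to Sierpi\'nski \cite{Sie} and is used in \cite{coc2, BST, Ts}.
Requirement (a) is the customary way to make a group Luzin (see, e.g.,
\cite{SW}). Controlling finite powers by applying Fubini's Theorem along a
transfinite induction is also a known idea. It is used for Sierpi\'nski sets in
the last section of \cite{Ts}, following Bukovsk\'y, Rec\l{}aw, and Repick\'y
\cite[Theorem 7.2]{BRR}. Lemma \ref{safe} is a category version of that idea,
and in forcing terms it is the product lemma for Cohen reals. Our contribution
is to treat the selector $f$ as one more generic coordinate, and to use safety
in place of fatness and goodness.
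\end{rem}

\section{Finite powers}

Assertion \eqref{star} gives more than Theorem \ref{main} states.

\begin{cor}
If $\cov(\M)=\fc$, then $\NR$ is the sum of two $\fc$-Luzin linear subspaces
$L_1,L_2$ over $\Q$ such that every subspace of every finite power of $L_1$ or
of $L_2$ satisfies $\sone(\BO,\BO)$.
\end{cor}
\begin{proof}
Take the groups constructed above, and let $X\subseteq (L_i)^d$. Let
$\cU_n=\{B^n_m\cap X : m\in\N\}$, $n\in\N$, be $\omega$-covers of $X$, with each
$B^n_m$ Borel in $E^d$. View a tuple $a$ of length $kd$ as a list of $k$ points
of $E^d$, and let $\Psi(a)(n)$ be the least $m$ such that $B^n_m$ contains these
$k$ points. Set $\Psi(a)(n)=0$ if there is no such $m$, or if $d$ does not
divide the length of $a$. Then $\Psi$ is Borel, so $\Psi=\Psi_\beta$ for some
$\beta$. By \eqref{star}, $\{B^n_{f_\beta(n)}\cap X : n\in\N\}$ is an
$\omega$-cover of $X$.
\end{proof}

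\end{document}
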